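\documentclass{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\allowdisplaybreaks
\newcommand{\ot}{\otimes}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ra}{\triangleleft}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
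\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}

\title{{\bf Differential calculi on crossed products and principal comodule algebras: classification and obstructions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify, in all degrees, the differential calculi on a faithfully flat Hopf--Galois extension $B\subseteq A$ which have prescribed horizontal and base forms and which are compatible with a prescribed calculus on the structure Hopf algebra $H$. For a crossed product $B\#_\sigma H$ this replaces the hypotheses of Sciandra--Weber, a closed $2$-cocycle and an equivariant differential, by conditions which are necessary and sufficient. The calculi correspond to those solutions of an affine linear system for which a sequence of obstructions vanishes. The obstructions are defined on vector spaces built from the calculus on $H$ alone, and each non-zero one of these spaces does obstruct on some smash product. We determine exactly when the problem reduces to two equations for a covariant derivative; this is the case for the de Rham calculus of every affine algebraic group in characteristic zero. For a suitable $13$-dimensional bicovariant calculus, no finite order suffices.
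\end{abstract}

\tableofcontents

\section{Introduction}

The differential forms on a principal bundle are assembled from forms on the base and forms on the structure group. In noncommutative geometry the bundle becomes a faithfully flat Hopf--Galois extension $B=A^{\mathrm{co}H}\subseteq A$ \cite{Schneider}, and none of the algebras involved comes with a preferred calculus. Brzezi\'nski--Majid \cite{BrMa} specified how first order calculi on $A$, $B$ and $H$ should fit together. \DJ ur\dj evi\'c \cite{DuII} did so in all degrees, by asking the coaction to extend to a morphism of differential graded algebras; see also \cite{DLW}. This raises the question of when given calculi on $B$ and $H$ come from a calculus on $A$, and in how many ways.

For cleft extensions, that is, for crossed products $A=B\#_\sigma H$ \cite{DoiTak}, a sufficient condition was found by Sciandra--Weber \cite[Theorems 3.7 and 3.16]{SW}, extending the smash product calculus of Pflaum--Schauenburg \cite{PS}. They assume that the measure extends to $\Omega^\bullet(B)$, that it commutes with $\dd_B$, and that $\dd_B\circ\sigma=0$. The last assumption is severe. For the group algebra of the discrete Heisenberg group, viewed as an extension of its centre, it forces the calculus on the base to be zero, whichever cleaving map is used.

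In this paper we answer the question for every faithfully flat Hopf--Galois extension and every calculus $\Omega^\bullet(H)$ for which the coproduct is differentiable. The input is the graded algebra $\hh$ of horizontal forms and the differential of its coinvariant subalgebra $\Omega^\bullet(B)$, with no compatibility assumed between the two (Section \ref{S:data}). For the universal calculus on $H$ there is always exactly one total calculus, and in general the total calculi are its Hopf--Galois reductions (Theorems \ref{T:univ} and \ref{T:red}). Our main result, Theorem \ref{T:obs}, turns this into a criterion which can be checked degree by degree: total calculi correspond to the solutions of an affine linear system for which certain maps $o_n\colon\cO^n\to\hh^n$, $n\geq2$, vanish. The spaces $\cO^n$ are computed from a presentation of $\Omega^\bullet(H)$. The criterion cannot be shortened in any degree, since whenever $\cO^n\neq0$ there is a smash product on which $o_n$ is the first non-zero obstruction (Theorem \ref{T:sharp}).

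For a maximal prolongation, with Woronowicz ideal $R$, the linear system and the first obstruction become two equations
$$
\partial_r=0\quad(r\in R),\qquad\qquad F(r)=0\quad(r\in R_2)
$$
for a covariant derivative on $\hh$. Here $\partial$ measures the failure of the Leibniz rule, $F$ is the curvature, and $R_2\subseteq R$ plays the role of the functions vanishing to third order at the identity. We prove that these two equations classify total calculi on all bundles if and only if $\Omega^\bullet(H)$ is a maximal prolongation and a three-term complex attached to it is exact (Theorem \ref{T:two}).

The background is collected in Section \ref{S:prelim}. In Section \ref{S:ex} we write the equations in terms of the measure and the $2$-cocycle of a crossed product, recover the calculus of \cite{SW}, and find all total calculi for a family of crossed products containing the Heisenberg example. We also show that, for the $q$-calculus on $\Bbbk[t,t^{-1}]$, the two equations suffice precisely when $q$ is not a primitive cube root of unity, and we exhibit a finite-dimensional calculus with obstructions in infinitely many degrees.

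Let us compare with earlier work. In degree one, Brzezi\'nski--Majid \cite[Theorem 3.2]{BrMa2} build a calculus from a universal connection, at the price of passing to a quotient of the horizontal forms. Our first equation says that no quotient is needed, so the first order part of our results is essentially theirs. Another first order construction, in which the forms on the base are set to zero, is given in \cite{Bh}. Beyond degree one, the closest results are those of \DJ ur\dj evi\'c \cite{DuDS}, and of \'Ca\'ci\'c, who obtains a classification up to degree two in \cite{Ca} and treats $U(1)$-bundles in all degrees in \cite{Ca2}. They concern calculi admitting a regular (bimodule) multiplicative connection, which in our notation means $\partial=0$ and $F(R)=0$. We assume neither, and in the Heisenberg example no such connection exists. Unlike these authors, we do not consider $*$-structures. Several of our tools are borrowed. The vertical filtration and the structure equations of a connection go back to \cite{DuII}; see \cite{DuIII} for the structure theory of non-regular connections. Theorem \ref{T:red} is a differential graded version of the Hopf--Galois reduction theorem \cite{Gu,SchG,HRZ}. Controlling a filtered algebra through the syzygies of its associated graded algebra is the method of Poincar\'e--Birkhoff--Witt deformation theory \cite{BG,PP,CS}.

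\section{Preliminaries}\label{S:prelim}

We work over a field $\Bbbk$. Throughout, $H$ is a Hopf algebra with bijective antipode $S$ and $H^+=\ker\varepsilon$. Coproducts and right $H$-coactions are written $h_1\ot h_2$ and $a_0\ot a_1$. Gradings are by $\mathbb N$ unless stated otherwise, tensor products follow the Koszul sign rule, and the wedge is omitted. For a connected graded algebra a superscript $+$ denotes the part of positive degree. The tensor algebra on a vector space $L$ is $\Bbbk\langle L\rangle$. A \textit{differential calculus} (DC) is a differential graded algebra (DGA) generated, as a DGA, by its degree zero part.

\subsubsection*{Calculi on the structure Hopf algebra}

A \textit{Hopf calculus} is a DC $\Omega=\Omega^\bullet(H)$ on $H$ such that $\Delta$ extends to a DGA morphism $\Delta\colon\Omega\to\Omega\ot\Omega$. It is then a differential graded bialgebra. We use the following standard facts \cite{Wo,SchDC}, \cite[Chapter 2]{BM}. The left coinvariant forms constitute a sub-DGA $\Lambda$, which is stable under $\lambda\ra h:=S(h_1)\lambda h_2$, and the multiplication maps $H\ot\Lambda\to\Omega\leftarrow\Lambda\ot H$ are bijective. The algebra $\Lambda$ is generated by the forms $\varpi(h):=S(h_1)\dd h_2$. For $h\in H^+$ and $g\in H$ they satisfy
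\begin{equation}\label{MC}
\varpi(h)\ra g=\varpi(hg),\qquad \dd\varpi(h)=-\varpi(h_1)\varpi(h_2),\qquad
\Delta\varpi(h)=1\ot\varpi(h)+\varpi(h_2)\ot S(h_1)h_3 .
\end{equation}
The right ideal $R:=H^+\cap\ker\varpi$ is a subcomodule for $\mathrm{Ad}(h)=h_2\ot S(h_1)h_3$.

The universal calculus $\Omega_u$ on $H$ is a Hopf calculus. In this case we write $[h]$ for $\varpi(h)$ and $T=\Bbbk\langle H^+\rangle$ for $\Lambda$. Let $\pi\colon\Omega_u\to\Omega$ be the projection and put $J:=T\cap\ker\pi$, so that $\Lambda=T/J$, $\ker\pi=JH$ and $J^1=[R]$. We call $\Omega$ \textit{maximal} if it is the maximal prolongation of $\Omega^1$, i.e., if $[R]$ generates $J$ as a differential ideal of $T$. We fix a graded linear section $\iota\colon\Lambda\to T$ of $\pi$ and define
$$
N:=\{x\in\Omega_u\mid(\pi\ot\Id)\Delta(x)=1\ot x\}.
$$
This is a sub-DGA of $T$, stable under $\ra$, with $N^1=[R]$. Counitality gives $N^+\subseteq J$, and coassociativity gives
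\begin{equation}\label{coideal}
\Delta(x)-1\ot x\in N^+\ot\Omega_u\qquad\text{for all }x\in N^+ .
\end{equation}

\begin{lemma}\label{L:free}
The map $\Lambda\ot N\to T$, $\lambda\ot x\mapsto\iota(\lambda)x$, is bijective. In particular, $J=TN^+$.
\end{lemma}

\begin{proof}
Consider the left coaction $\delta:=(\pi\ot\Id)\Delta$ of $\Omega$ on $\Omega_u$. The subalgebra $Y:=\delta^{-1}(H\ot\Omega_u)$ is a left Hopf module over $H$ with coinvariants $N$, so $Y\cong H\ot N$. By \eqref{MC} the spaces $T_{(n)}:=T\cap\delta^{-1}(\Lambda^{\leq n}\ot\Omega_u)$ exhaust $T$. For $y\in T_{(n)}$, coassociativity shows that the component of $\delta(y)$ in $\Lambda^n\ot\Omega_u$ belongs to the cotensor product $\Lambda^n\square_HY$. The latter is identified with $\Lambda^n\ot N$ through $\lambda\ot x\mapsto\lambda_0\ot\lambda_1x$. We obtain an injection $T_{(n)}/T_{(n-1)}\to\Lambda^n\ot N$ which sends the class of $\iota(\lambda)x$ to $\lambda\ot x$. This proves the first claim. The second follows from $T=\iota(\Lambda)\oplus\iota(\Lambda)N^+$ and $N^+\subseteq J$.
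\end{proof}

\subsubsection*{Principal comodule algebras}

A right $H$-comodule algebra $A$ is \textit{principal} if $B:=A^{\mathrm{co}H}\subseteq A$ is a faithfully flat Hopf--Galois extension. We need three consequences.
\begin{enumerate}
\item[(P1)] If $X$ is a right $H$-covariant right $A$-module, then $X^{\mathrm{co}H}\ot_BA\to X$ is bijective and $X$ is an injective $H$-comodule \cite[Theorem I]{Schneider}, \cite{Doi}.
\item[(P2)] The multiplication $B\ot A\to A$ has a left $B$-linear and right $H$-colinear section $a\mapsto a^{[1]}\ot a^{[2]}$ which sends $1$ to $1\ot1$ \cite{SS,BH}.
\item[(P3)] If $X$ is a left $A$-module, every left $B$-linear map $A\to X$ has the form $a\mapsto a_0\xi(a_1)$ for a unique linear map $\xi\colon H\to X$. This restates the Galois isomorphism $A\ot_BA\cong A\ot H$.
\end{enumerate}

\subsubsection*{Crossed product algebras}

Crossed products $B\#_\sigma H$ with convolution invertible $\sigma$ are the comodule algebras admitting a unital, convolution invertible, colinear map $j$ from $H$; see \cite{DoiTak} or \cite[Chapter 7]{Mon}. They are principal. One identifies $b\ot h$ with $b\,j(h)$, and the measure and the $2$-cocycle are determined by
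\begin{equation}\label{cross}
j(h)b=(h_1\cdot b)j(h_2),\qquad j(h)j(g)=\sigma(h_1\ot g_1)j(h_2g_2).
\end{equation}
As in \cite{SW}, we then say that $B$ is a $\sigma$-twisted left $H$-module algebra.

\section{Total calculi}\label{S:main}

The problem is set up in Section \ref{S:data} and rephrased in terms of reductions in Section \ref{S:red}. We construct the obstructions in Section \ref{S:obs} and show in Section \ref{S:sharp} that they occur. Section \ref{S:two} treats the description by covariant derivatives. Everywhere, $\Omega$ is a Hopf calculus on $H$ and $A$ is a principal $H$-comodule algebra.

\subsection{Horizontal data and covariant derivatives}\label{S:data}

\begin{definition}
A \emph{horizontal datum} on $A$ is a graded right $H$-comodule algebra $\hh$ with $\hh^0=A$, together with a differential $\dd_B$ which makes $C:=\hh^{\mathrm{co}H}$ a DC on $B$. We also write $C=\Omega^\bullet(B)$.

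Let $P$ be a DGA with a coaction $\rho\colon P\to P\ot\Omega$ which is a DGA morphism, and put $P_\hor:=\rho^{-1}(P\ot H)$. We call $P$ an \emph{$\hh$-algebra} if it is equipped with a morphism $i\colon\hh\to P_\hor$ of graded $H$-comodule algebras such that $\dd\circ i=i\circ\dd_B$ on $C$. It is a \emph{total calculus} for $(\hh,\Omega)$ if $i$ is bijective. A morphism of total calculi is a DGA morphism which is the identity on $\hh$.
\end{definition}

We usually omit $i$ from the notation. Every DC on $A$ for which the coaction is differentiable, and whose coinvariant horizontal forms are generated by $B$, is a total calculus for its own horizontal datum. The assumption that $C$ is generated by $B$ will only serve to conclude that total calculi are generated by $A$; everything else holds for an arbitrary DGA $C$.

\begin{remark}
Some datum beyond $\Omega^\bullet(B)$ is unavoidable. Let $B=\Bbbk[x,y]$, let $H=\Bbbk[p]$ with $p$ primitive and acting as $\partial/\partial x$, and let $A=B\#H$. Define $\Omega^\bullet(B)$ to be the universal calculus of $B/(x)=\Bbbk[y]$ in positive degrees. Then $\dd y\,\dd y\neq0$ and $x\,\dd y=\dd y\,x=0$. In an algebra containing both $A$ and $\Omega^\bullet(B)$ we would have $\dd y\,\dd y=\dd y\,(px-xp)\,\dd y=0$. So $\Omega^\bullet(B)$ extends to no calculus on $A$ at all.
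\end{remark}

Fix a horizontal datum. A \textit{covariant derivative} is an $H$-colinear map $\nabla\colon\hh\to\hh$ of degree one such that
$$
\nabla1=0,\qquad\nabla(c\varphi)=(\dd_Bc)\varphi+(-1)^{|c|}c\nabla\varphi\qquad(c\in C,\ \varphi\in\hh).
$$
One always exists: $\hh=C\ot_BA$ by (P1), and by (P2) we may put $\nabla(ca):=\dd_B(ca^{[1]})a^{[2]}$. Using (P3), we define the \textit{Leibniz defect} $\partial_h\colon\hh\to\hh$, the \textit{curvature} $F\colon H\to\hh^2$ and, for any $\hh$-algebra $P$, the \textit{connection form} $\omega=\omega_\nabla\colon H\to P^1$ by
\begin{equation}\label{defs}
\nabla(a\varphi)-(\nabla a)\varphi-a\nabla\varphi=a_0\,\partial_{a_1}\varphi,\qquad
\nabla^2a=-a_0F(a_1),\qquad \dd a-\nabla a=a_0\,\omega(a_1).
\end{equation}
Indeed, the three left hand sides are left $B$-linear in $a\in A$. Since $\omega(1)=0$, the assignment $[h]\mapsto\omega(h)$ extends to an algebra morphism $\omega\colon T\to P$.

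\begin{lemma}\label{L:ids}
In every $\hh$-algebra we have, for $\varphi\in\hh$ and $h\in H^+$,
\begin{align}
\dd\varphi&=\nabla\varphi+(-1)^{|\varphi|}\varphi_0\,\omega(\varphi_1),\label{e1}\\
\omega(h)\varphi&=(-1)^{|\varphi|}\varphi_0\,\omega(h\varphi_1)+\partial_h\varphi,\label{e2}\\
\dd\omega(h)&=-\omega(h_1)\omega(h_2)+F(h),\label{e3}\\
\rho(\omega(h))&=1\ot\varpi(h)+\omega(h_2)\ot S(h_1)h_3.\label{e4}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{e1} holds because $\hh=CA$ and $(\dd-\nabla)(ca)=(-1)^{|c|}c(\dd-\nabla)a$. Inserting it into $\dd(a\varphi)=(\dd a)\varphi+a\,\dd\varphi$ and into $\dd^2a=0$ gives
\begin{align*}
a_0\,\omega(a_1)\varphi&=a_0\,\partial_{a_1}\varphi+(-1)^{|\varphi|}a_0\varphi_0\,\omega\big((a_1-\varepsilon(a_1))\varphi_1\big),\\
0&=\nabla^2a+a_0\,\omega(a_1)\omega(a_2)+a_0\,\dd\omega(a_1).
\end{align*}
The uniqueness in (P3) yields \eqref{e2} and \eqref{e3}. Finally,
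$$
\rho(a_0)\rho(\omega(a_1))=\rho(\dd a-\nabla a)=a_0\omega(a_1)\ot a_2+a_0\ot\dd a_1
=\rho(a_0)\big(\omega(a_2)\ot S(a_1)a_3\big)+\rho(a_0)\big(1\ot\varpi(a_1)\big),
$$
and \eqref{e4} follows from (P3) for the left $A$-module $P\ot\Omega$.
\end{proof}

The \textit{vertical filtration} of an $\hh$-algebra $P$ is $V_n:=\rho^{-1}(P\ot\Omega^{\leq n})$. We have $V_0=P_\hor$, $P^n\subseteq V_n$, $V_mV_n\subseteq V_{m+n}$ and $\dd V_n\subseteq V_{n+1}$. For $v\in V_n$, coassociativity shows that the component of $\rho(v)$ in $P\ot\Omega^n$ lies in $P_\hor\square_H\Omega^n$. We identify $P_\hor\ot\Lambda^n$ with this space through $\varphi\ot\lambda\mapsto\varphi_0\ot\varphi_1\lambda$, and call the resulting element the \textit{symbol} of $v$. Symbols define an injective algebra morphism
$$
\gr P\longrightarrow P_\hor\#\Lambda,
$$
where the target is $P_\hor\ot\Lambda$ with the commutation rule $\lambda\varphi=(-1)^{|\lambda||\varphi|}\varphi_0(\lambda\ra\varphi_1)$. If $v\in V_n$ has symbol $1\ot\lambda$, then $\dd v\in V_{n+1}$ has symbol $1\ot\dd\lambda$.

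\begin{lemma}\label{L:str}
Let $P$ be an $\hh$-algebra.
\begin{enumerate}
\item[i.)] We have $\gr P\cong P_\hor\#\Lambda$, and $P_\hor\ot\Lambda\to P$, $\varphi\ot\lambda\mapsto\varphi\,\omega(\iota\lambda)$, is bijective.
\item[ii.)] $P$ is a total calculus if and only if $i$ is injective and $P=i(\hh)\,\omega(\iota\Lambda)$.
\item[iii.)] A total calculus is a DC on $A$, and every morphism of total calculi for $(\hh,\Omega)$ is a colinear isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e4} the symbol of $\varphi\,\omega(x)$ is $\varphi\ot\pi(x)$ for $x\in T^n$. This proves i.), and ii.) follows. Since $\omega(H)\subseteq A\,\dd A+\hh^1$, a total calculus is generated by $\hh=CA$ and $\dd A$. Hence it is a DC, and morphisms are colinear. They induce the identity of $\hh\#\Lambda$ on associated graded algebras, so they are bijective.
\end{proof}

In degree one the symbol is the vertical map $a\,\dd a'\mapsto aa'_0\ot\varpi(a'_1)$, whose kernel in a total calculus is $\hh^1=\Omega^1(B)A$. So the Atiyah sequence is exact, and every total calculus yields a quantum principal bundle in the sense of \cite{BrMa}.

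\subsection{The universal total calculus and its reductions}\label{S:red}

Let $\cU$ be the quotient of the free DGA $\Bbbk\langle\hh\oplus\dd\hh\rangle$ on the graded vector space $\hh$ by the differential ideal generated by
$$
1_\hh-1,\qquad\varphi\ot\psi-\varphi\psi,\qquad\dd c-\dd_Bc\qquad(\varphi,\psi\in\hh,\ c\in C).
$$
A morphism of graded algebras from $\hh$ to a DGA which intertwines the differentials on $C$ extends uniquely to a DGA morphism on $\cU$. Applied to $\hh\to\cU\ot\Omega_u$, $\varphi\mapsto\varphi_0\ot\varphi_1$, this provides a coaction $\rho$, so $\cU$ is an $\hh$-algebra with respect to $\Omega_u$. Likewise, every $\hh$-algebra $P$ with respect to $\Omega$ receives a canonical morphism $p\colon\cU\to P$, and $\rho\circ p=(p\ot\pi)\circ\rho$.

\begin{theorem}\label{T:univ}
For every horizontal datum, $\cU$ is a total calculus for $(\hh,\Omega_u)$, and it is the only one up to isomorphism. Explicitly, $\cU\cong\hh\ot T$, with differential, product and coaction given by \eqref{e1}--\eqref{e4} for any covariant derivative.
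\end{theorem}

\begin{proof}
Let $\varphi\in\hh$ act on $\hh$ by the left multiplication $\ell_\varphi$, and let $\dd\varphi$ act by the graded commutator $[\nabla,\ell_\varphi]$. The defining relations of $\cU$ and their differentials are respected, because $[\nabla,-]$ is a graded derivation and $[\nabla,\ell_c]=\ell_{\dd_Bc}$. So the regular representation of $\hh$ extends to the algebra $\cU$, and $\hh\to\cU$ is injective. By \eqref{e2} the subspace $\hh\,\omega(T)$ is a subalgebra, and by \eqref{e1} it contains the generators. Thus $\cU$ is a total calculus by Lemma \ref{L:str} ii.). Uniqueness follows by applying Lemma \ref{L:str} iii.) to $p$.
\end{proof}

\begin{definition}
A \emph{reduction} of $\cU$ to $\Omega$ is a DGA morphism $f\colon N\to\cU$ such that
\begin{equation}\label{red}
\rho(f(x))=(f\ot\Id)\Delta(x),\qquad f(x)\varphi=(-1)^{|x||\varphi|}\varphi_0\,f(x\ra\varphi_1)
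\end{equation}
for all $x\in N$ and $\varphi\in\hh$.
\end{definition}

\begin{theorem}\label{T:red}
The assignment $f\mapsto\cU/\cU f(N^+)$ is a bijection from the reductions of $\cU$ to $\Omega$ onto the isomorphism classes of total calculi for $(\hh,\Omega)$. The reduction $f_P$ corresponding to $P$ is characterized by
\begin{equation}\label{fP}
(p\ot\Id)\rho(f_P(x))=1\ot x\qquad(x\in N),
\end{equation}
the map $(p\ot\Id)\rho\colon\cU\to P\ot\Omega_u$ being injective.
\end{theorem}

\begin{proof}
Let $f$ be a reduction. The left ideal $\cI:=\cU f(N^+)$ is stable under $\dd$, and $\cI\hh\subseteq\cI$ by \eqref{red}. It is a two-sided ideal, since $u\,\dd\varphi=\pm(\dd(u\varphi)-(\dd u)\varphi)$ for $u\in\cI$. By \eqref{coideal} and $\pi(N^+)=0$ we have $(\Id\ot\pi)\rho(\cI)\subseteq\cI\ot\Omega$, so $\cU/\cI$ is an $\hh$-algebra with respect to $\Omega$. The symbol of $f(x)$ is $1\ot x$. By Lemma \ref{L:free}, the map
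$$
\hh\ot\Lambda\ot N\to\cU,\qquad\varphi\ot\lambda\ot x\mapsto\varphi\,\omega(\iota\lambda)f(x),
$$
is therefore bijective on associated graded spaces, and hence bijective. It carries $\hh\ot\Lambda\ot N^+$ onto $\cI$. So $\cU/\cI$ is a total calculus by Lemma \ref{L:str} ii.). Moreover, \eqref{coideal} shows that $f$ satisfies \eqref{fP} for $P=\cU/\cI$.

Conversely, let $P$ be a total calculus. The cotensor product $P\square_\Omega\Omega_u$ is a sub-DGA of $P\ot\Omega_u$ with coaction $\Id\ot\Delta$. Its horizontal part is its intersection with $P\ot H$, which is $\rho(\hh)$. It is thus a total calculus for $(\hh,\Omega_u)$, and by Lemma \ref{L:str} iii.) the morphism
$$
\Phi:=(p\ot\Id)\rho\colon\cU\to P\square_\Omega\Omega_u
$$
is a colinear isomorphism. For $x\in N$ the element $1\ot x$ lies in the cotensor product, so we can define $f_P(x):=\Phi^{-1}(1\ot x)$. This is a colinear DGA morphism, and it is a reduction because
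$$
(1\ot x)(\varphi_0\ot\varphi_1)=(-1)^{|x||\varphi|}(\varphi_0\ot\varphi_1)(1\ot x\ra\varphi_2).
$$
Applying $\Id\ot\varepsilon$ to \eqref{fP} gives $p(f_P(N^+))=0$. Hence $p$ induces a morphism of total calculi $\cU/\cU f_P(N^+)\to P$, which is an isomorphism. The two constructions are therefore mutually inverse.
\end{proof}

\subsection{Potentials and obstructions}\label{S:obs}

The algebra $N$ is large, and being a reduction is a non-linear condition. We now isolate its linear part.

\begin{definition}
A \emph{relation space} for $\Omega$ is a graded subspace $W\subseteq N^+$ which generates $J$ as a differential ideal of $T$ and satisfies $W\ra H\subseteq W$ and $\Delta(W)\subseteq(\Bbbk\oplus W)\ot\Omega_u$. A \emph{potential} is a linear map $s\colon\Bbbk\oplus W\to\cU$ of degree zero, with $s(1)=1$, which satisfies the two equations \eqref{red} for all $x\in W$. We write $\cI_s$ for the differential ideal of $\cU$ generated by $s(W)$.
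\end{definition}

Relation spaces exist by Lemma \ref{L:free} and \eqref{coideal}. One may always take $W=N^+$, and one may take $W=N^1\oplus\dots\oplus N^m$ if the differential ideal $J$ is generated in degrees at most $m$. For maximal $\Omega$ this gives $W=[R]$. Potentials are the solutions of an affine linear system of equations.

Fix $W$. The quotient $\cZ:=J/JT^+$ is a differential graded left $\Lambda$-module generated by the image of $W$. Let $\cF:=\Lambda\ot(W\oplus\dd W)$ be the free differential graded $\Lambda$-module on the graded vector space $W$, and set
\begin{equation}\label{On}
\cY:=\ker(\cF\twoheadrightarrow\cZ),\qquad\cO^n:=\cY^n/(\Lambda^1\cY^{n-1}+\dd\cY^{n-1}).
\end{equation}
These spaces do not involve $A$ or $\hh$. Note that $\cY^0=\cY^1=0$.

\begin{theorem}\label{T:obs}
To every potential $s$ there are attached linear maps $o_n(s)\colon\cO^n\to\hh^n$, $n\geq2$, each defined as soon as the previous ones vanish, with the following properties.
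\begin{enumerate}
\item[i.)] We have $o_2(s)=\dots=o_n(s)=0$ if and only if $\hh^{\leq n}\cap\cI_s=0$.
\item[ii.)] The assignment $P\mapsto f_P|_{\Bbbk\oplus W}$ is a bijection from the isomorphism classes of total calculi for $(\hh,\Omega)$ onto the potentials $s$ with $o_n(s)=0$ for all $n$. Its inverse is $s\mapsto\cU/\cI_s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\cI:=\cI_s$. Since $(\Id\ot\pi)\rho(s(W))\subseteq s(W)\ot\Omega$, the quotient $P_s:=\cU/\cI$ is an $\hh$-algebra with respect to $\Omega$. We identify $\gr\cU$ with $\hh\#T$, which contains $T$ as a sub-DGA. Superscripts will denote the degree of forms and subscripts the filtration degree.

\medskip\noindent\textit{Step 1: the ideal as a filtered bimodule.}
Let $\cI_n\subseteq V_n$ be the span of the elements $u\,z\,u'$, where $u\in V_k$, $u'\in V_l$, the element $z$ is homogeneous in $s(W)$ or in $\dd s(W)$, and $k+|z|+l\leq n$. Then $\cI_0=0$, $\cI^n\subseteq\cI_n$ and $\dd\cI_n\subseteq\cI_{n+1}$. Hence $G:=\bigoplus_{n\geq1}\cI_n/\cI_{n-1}$ is a differential bimodule over $\hh\#T$, and the symbol is a morphism $\mu\colon G\to\hh\#T$ of such bimodules. It satisfies
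\begin{equation}\label{peiffer}
\mu(g)g'=g\,\mu(g')\qquad(g,g'\in G),
\end{equation}
because both sides are the class of the product of two representatives.

Let $\langle w\rangle\in G_{|w|}$ be the class of $s(w)$, so that $\mu\langle w\rangle=w$. Let $G'\subseteq G$ be the $T$-subbimodule generated by all $\langle w\rangle$ and $\dd\langle w\rangle$. It is stable under $\dd$, we have $\mu(G')=J$, and $G'_n$ is represented by forms of degree $n$. By \eqref{red}, $\langle w\rangle\varphi=\pm\varphi_0\langle w\ra\varphi_1\rangle$. Differentiating this equation, and using that $\dd\hh\subseteq\hh T^1$ in $\gr\cU$, we find $(\dd\langle w\rangle)\varphi\in\hh G'$. Together with $T\hh\subseteq\hh T$ this gives $G=\hh G'$. The composite $\hh\ot G'\twoheadrightarrow G\to\hh\ot T$ is $\Id\ot\mu$. Setting $E:=G'\cap\ker\mu$, we conclude that
\begin{equation}\label{imker}
\mu(G_n)=\hh\ot J^n,\qquad(\cI_n\cap V_{n-1})/\cI_{n-1}=\ker(\mu|_{G_n})=\hh E_n .
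\end{equation}
In the next two steps we fix $n\geq1$ and assume that $E_m=0$ for all $m<n$.

\medskip\noindent\textit{Step 2: $E_n$ is a quotient of $\cO^n$.}
By \eqref{peiffer}, $JG'\subseteq G'T^+$. So $G'/G'T^+$ is a differential graded left $\Lambda$-module, and the map $\cF\to\cZ$ factors into surjections
$$
\cF\overset{\nu}{\longrightarrow}G'/G'T^+\overset{\mu}{\longrightarrow}\cZ,\qquad\nu(w)=\langle w\rangle .
$$
Let $m\leq n$. The composite $G'_{m-1}\ot T^1\twoheadrightarrow(G'T^+)_m\to(JT^+)^m=J^{m-1}\ot T^1$ is bijective, since $E_{m-1}=0$. Hence $\mu$ maps $(G'T^+)_m$ bijectively onto $(JT^+)^m$, and the snake lemma gives $E_m\cong\nu(\cY^m)$. In particular $\nu(\cY^{n-1})=0$, so that $\nu$ induces a surjection $\cO^n\to E_n$.

\medskip\noindent\textit{Step 3: $AE_n\cong\hh^n\cap\cI$.}
By \eqref{imker}, $\cI_m\cap V_{m-1}=\cI_{m-1}$ for $1\leq m<n$. Descending on $m$ we get $\hh\cap\cI_{n-1}=0$, and in particular $\hh^{<n}$ embeds in $P_s$. Let $u\in\cI^n\cap V_k$ with $0<k<n$. Its symbol lies in $\hh^{n-k}\ot T^k$ and maps to zero in $(P_s)_\hor\ot\Lambda^k$. Therefore it lies in $\hh^{n-k}\ot J^k$, and $u\in\cI_k+V_{k-1}$ by \eqref{imker}. Descending on $k$ we obtain
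$$
\cI^n\cap V_{n-1}=(\hh^n\cap\cI)\oplus\cI^n_{n-1}.
$$
The part of form degree $n$ of the second equation in \eqref{imker} now reads $\hh^n\cap\cI\cong AE_n$.

\medskip\noindent\textit{Step 4: conclusion.}
Define $o_n(s)$ as the composite $\cO^n\twoheadrightarrow E_n\subseteq AE_n\cong\hh^n\cap\cI$. Then the three conditions $o_n(s)=0$, $E_n=0$ and $\hh^n\cap\cI=0$ are equivalent. As $\cO^1=0$, induction on $n$ proves i.).

If all $o_n(s)$ vanish, then $\hh$ embeds in $P_s$. By \eqref{imker} and induction on the filtration, $P_s=\hh\,\omega(\iota\Lambda)$. So $P_s$ is a total calculus. For $w\in W$ we have $(p\ot\Id)\rho(s(w))=1\ot w$, hence $s$ is the restriction of $f_{P_s}$ by \eqref{fP}. Conversely, let $s$ be the restriction of $f_P$ for a total calculus $P$. Then $p\colon\cU\to P$ vanishes on $\cI_s$, so $\hh\cap\cI_s=0$ and all $o_n(s)$ vanish. The induced morphism $P_s\to P$ is an isomorphism by Lemma \ref{L:str} iii.).
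\end{proof}

Concretely, $o_n(s)$ is computed by evaluating a syzygy of degree $n$ on the elements $s(w)$ and $\dd s(w)$, and then subtracting elements of $\cI_{n-1}$ until the result is horizontal. We call $s$ \textit{integrable} if all its obstructions vanish.

\begin{remark}\label{R:trunc}
The truncation $\hh/\hh^{>m}$ is again a horizontal datum. By Theorem \ref{T:univ}, its universal total calculus is a quotient of $\cU$ which agrees with $\cU$ in degrees at most $m$. A potential $s$ induces a potential for the truncation, and by Theorem \ref{T:obs} i.) the latter is integrable if and only if $o_n(s)=0$ for all $n\leq m$.
\end{remark}

\subsection{Realization of the obstructions}\label{S:sharp}

We show that no degree can be omitted from Theorem \ref{T:obs}. Differential graded left $\Omega$-modules are the graded modules over the algebra
$$
K:=\Omega\oplus\Omega\theta,\qquad|\theta|=1,\quad\theta^2=0,\quad\theta y-(-1)^{|y|}y\theta=\dd y\quad(y\in\Omega),
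$$
a device going back to \cite{Wo}. From $\Omega_u\cong T\ot H$ we get $\cZ\cong JH/(JH\ker\varepsilon)$, where $\varepsilon$ is the counit of $\Omega_u$. So $\cZ$ is a $K$-module. The map $W\to\cZ$ is $H$-linear for the action $h\cdot w:=w\ra S^{-1}(h)$. As the multiplication $(\Lambda\oplus\Lambda\theta)\ot H\to K$ is bijective, we have $\cF=K\ot_HW$. Consequently $\cY$ is a $K$-submodule of $\cF$, and
\begin{equation}\label{OnK}
\cO^n=(\cY/K\cY^{<n})^n .
\end{equation}
The next lemma places an arbitrary $K$-module inside a calculus.

\begin{lemma}\label{L:embed}
Let $M$ be a graded $K$-module. There is a graded commutative DC $C=C_0\oplus X$, which is a differential graded $\Omega$-module algebra, such that $C_0$ is a sub-DGA with trivial action, $X$ is a $K$-stable ideal with $X^2=0$, and $M$ is a graded $K$-submodule of $X$.
\end{lemma}

\begin{proof}
Let $C_0$ be the de Rham complex of $\Bbbk[z_1,z_2,\dots]$, and let $L_n$ be the free $\mathbb Z$-graded $C_0$-module on a closed generator $e_n$ of degree $-n$. The $C_0$-linear maps $\tau\colon L_n\to L_{n+1}$, $e_n\mapsto\dd z_{n+1}\,e_{n+1}$, have degree zero and commute with $\dd$. On $X:=\bigoplus_{n\geq0}L_n\ot M^n$ define
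$$
y\cdot(l\ot m):=(-1)^{|y||l|}\tau^{|y|}(l)\ot y\cdot m,\qquad
\dd(l\ot m):=\dd l\ot m+(-1)^{|l|}\tau(l)\ot\dd m
$$
for $y\in\Omega$. Up to the powers of $\tau$, these are the formulas for a tensor product of differential graded modules. They make $X$ a differential graded module over $C_0\ot\Omega$, generated over $C_0$ by the spaces $e_n\ot M^n$, which have degree zero. The graded commutative square-zero extension $C:=C_0\oplus X$ is thus an $\Omega$-module algebra, and it is generated by $C^0$ and the $\dd z_k$. The embedding of $M$ is given on $M^n$ by $m\mapsto\tau^n(e_0)\ot m=\dd z_1\cdots\dd z_n\,e_n\ot m$.
\end{proof}

Let $C=C_0\oplus X$ be such an algebra, or one of its truncations $C/C^{>m}$. Then $\hh:=C\#H$ is a horizontal datum on the smash product $C^0\#H$. Let $\Omega_u$ act on $C$ through $\pi$. The graded smash product $C\#\Omega_u$, with the tensor product differential and the coaction $\Id\ot\Delta$, is a total calculus for $(\hh,\Omega_u)$. By Theorem \ref{T:univ} it is $\cU$. Given a linear map $g\colon W\to X$ of degree zero, extend it by $g(1):=1$ and put
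$$
s_g:=(g\ot\Id)\Delta\colon\Bbbk\oplus W\to\cU .
$$
For $w\in W$ we have $s_g(w)=w+\gamma(w)$, where $\gamma(w):=(g\ot\Id)(\Delta(w)-1\ot w)$ lies in the square-zero ideal $X\ot\Omega_u$ and satisfies $(\Id\ot\varepsilon)\gamma(w)=g(w)$.

\begin{lemma}\label{L:sg}
If $g\colon W\to X$ is $H$-linear, then $s_g$ is a potential. If $W=N^+$ and $g$ is induced by a $K$-linear map $\cZ\to X$, then $s_g$ is a reduction.
\end{lemma}

\begin{proof}
The first equation in \eqref{red} is coassociativity. It suffices to check the second for $\varphi\in C$ and for $\varphi\in H$. The elements of $N$ graded commute with $C$, by the definition of $N$. So do those of $X\ot\Omega_u$, because $C_0$ is graded central and $X^2=0$. This settles the case $\varphi\in C$. For $h\in H$, writing $\Delta(w)=w_{[1]}\ot w_{[2]}$, we have
$$
S(h_1)s_g(w)h_2=S(h_2)\cdot g(w_{[1]})\ot S(h_1)w_{[2]}h_3=g(w_{[1]}\ra h_2)\ot S(h_1)w_{[2]}h_3=s_g(w\ra h),
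$$
which settles the case $\varphi\in H$.

Under the second hypothesis, $g$ commutes with $\dd$ and vanishes on $N^+N^+$. Hence $s_g$ commutes with $\dd$. For $x,y\in N^+$, expanding $\Delta(x)\Delta(y)$ by means of \eqref{coideal}, and using that $x$ graded commutes with $X$, gives $\gamma(xy)=x\gamma(y)+\gamma(x)y$. Since $\gamma(x)\gamma(y)=0$, the map $s_g$ is multiplicative.
\end{proof}

\begin{theorem}\label{T:sharp}
Let $W$ be a relation space for $\Omega$ and suppose that $\cO^n\neq0$. Then there are a smash product $A=B\#H$, a horizontal datum on $A$ with graded commutative $\Omega^\bullet(B)$, and a potential $s$, such that $o_m(s)=0$ for all $m<n$ and $o_n(s)\neq0$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{L:embed} to $M:=\cF/K\cY^{<n}$. Let $g\colon W\to M\subseteq X$ be the canonical map and $s:=s_g$. The surjection $M\to\cZ$ is bijective in degrees less than $n$. So, modulo $X^{\geq n}$, the map $g$ is induced by a $K$-linear map $\cZ\to X/X^{\geq n}$. By Lemma \ref{L:sg}, the potential induced by $s$ for the truncation $C/C^{\geq n}$ is the restriction of a reduction. Hence $o_m(s)=0$ for $m<n$, by Remark \ref{R:trunc}.

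Suppose that also $o_n(s)=0$. Replace $C$ by $C/C^{>n}$ and $M$ by $\bar M:=M/M^{>n}$. By Remark \ref{R:trunc} there is then a total calculus $P$ such that $p\colon C\#\Omega_u\to P$ vanishes on $s(W)$. The space $D:=p(\bar M\ot\Omega_u)$ is a $\dd$-stable $\Omega_u$-subbimodule of $P$ with $D^2=0$. For $w\in W$ we have $p(w)=-p(\gamma(w))\in D$. Since $W$ generates $JH$ as a differential ideal of $\Omega_u$, it follows that $p(JH)\subseteq D$, and so $p(\bar M\ot JH)\subseteq D^2=0$. Thus $p$ induces a surjection $\bar M\ot\Omega\to D$. It is also injective, by Lemma \ref{L:str} i.) applied to $\nabla=\dd\ot\Id_H$, whose connection form is $p|_T$. Now consider
$$
g'\colon JH\overset{-p}{\longrightarrow}D\cong\bar M\ot\Omega\overset{\Id\ot\varepsilon}{\longrightarrow}\bar M .
$$
This map is left $\Omega_u$-linear, commutes with $\dd$, vanishes on $JH\ker\varepsilon$, and agrees with $g$ on $W$. So the quotient map $\cF\to\bar M$ factors through $\cZ$. This means that $\cY^n\subseteq K\cY^{<n}$, which by \eqref{OnK} contradicts $\cO^n\neq0$.
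\end{proof}

The theorem concerns the given potential; the same horizontal datum also carries integrable ones.

\subsection{A classification by covariant derivatives}\label{S:two}

For any Hopf calculus, define
\begin{align*}
Q^2&:=\{\varpi(r_1)\ot\varpi(r_2)\mid r\in R\},\qquad
R_2:=\{r\in R\mid\varpi(r_1)\ot\varpi(r_2)=0\},\\
Q^3&:=\{\varpi(r_1)\ot\varpi(r_2)\ot\varpi(r_3)\mid r\in R_2\}.
\end{align*}
If $r\in R_2$, then $\varpi(r_1)\ot[r_2]\in\Lambda^1\ot[R]$ and $[r_1]\ot\varpi(r_2)\in[R]\ot\Lambda^1$. Hence $Q^3\subseteq(\Lambda^1\ot Q^2)\cap(Q^2\ot\Lambda^1)$. By \eqref{MC}, $Q^2$ maps to zero in $\Lambda^2$. Multiplying the first two tensor factors therefore defines a complex of Spencer type
\begin{equation}\label{spencer}
\Lambda\ot Q^3\longrightarrow\Lambda\ot Q^2\longrightarrow\Lambda\ot\Lambda^1 .
\end{equation}

\begin{definition}
A covariant derivative is an \emph{$R$-derivation} if $\partial_r=0$ for all $r\in R$. It is \emph{admissible} if, in addition, $F(R_2)=0$. Two covariant derivatives are \emph{equivalent} if $\nabla'a-\nabla a=a_0\alpha(a_1)$ for a map $\alpha\colon H\to\hh^1$ with $\alpha(R)=0$.
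\end{definition}

\begin{proposition}\label{P:max}
Let $\Omega$ be maximal and $W=[R]$.
\begin{enumerate}
\item[i.)] The formula $s([r])=\omega_\nabla(r)$ defines a bijection between equivalence classes of $R$-derivations and potentials.
\item[ii.)] We have $\cO^2\cong R_2$ and $o_2(s)=F|_{R_2}$.
\item[iii.)] We have $\cO^n=0$ for all $n\geq3$ if and only if \eqref{spencer} is exact. Moreover,
$$
\cO^3\cong\big((\Lambda^1\ot Q^2)\cap(Q^2\ot\Lambda^1)\big)/Q^3 .
$$
\item[iv.)] For $n\geq3$, $\cO^n$ is a quotient of the degree $n$ part of $\Tor_3^\Lambda(\Bbbk,\Bbbk)$. In particular, $\cO^n=0$ for $n\geq4$ if $\Lambda$ is Koszul. If $\Tor_3^\Lambda(\Bbbk,\Bbbk)$ is non-zero in infinitely many degrees, then $\cO^n\neq0$ for infinitely many $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
i.) We work in $\cU$. By \eqref{e4}, the map $[r]\mapsto\omega_\nabla(r)$ satisfies the first equation in \eqref{red}. By \eqref{e2} it satisfies the second if and only if $\nabla$ is an $R$-derivation. As $\omega_{\nabla'}=\omega_\nabla-\alpha$, two covariant derivatives give the same map if and only if they are equivalent. Now let $s$ be a potential and $\nabla$ any covariant derivative. Then $\alpha(r):=\omega_\nabla(r)-s([r])$ defines an $\mathrm{Ad}$-colinear map $R\to\hh^1$. Set $\alpha(1):=0$. Since $\hh^1$ is an injective comodule by (P1), $\alpha$ extends to an $\mathrm{Ad}$-colinear map on $H$. The covariant derivative $\nabla'\varphi:=\nabla\varphi+(-1)^{|\varphi|}\varphi_0\alpha(\varphi_1)$ satisfies $\omega_{\nabla'}(r)=s([r])$.

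ii.) We identify $W$ with $R$ and view $\cZ$ inside $T^+/JT^+=\Lambda\ot T^1$. The map $\cF\to\cZ$ is
$$
\lambda\ot r\mapsto\lambda\ot[r],\qquad\lambda\ot\dd r\mapsto-\lambda\varpi(r_1)\ot[r_2].
$$
So an element of $\cY$ is determined by its component $\sum\lambda\ot\dd r$ in $\Lambda\ot\dd R$, and the components which occur are exactly those with $\sum\lambda\varpi(r_1)\ot\varpi(r_2)=0$. In particular, $\cY^2=\cO^2$ consists of the elements $y(r):=\dd r+\varpi(r_1)\ot[r_2]$ with $r\in R_2$. For such $r$ we have $[r_1][r_2]\in[R]T^1+T^1[R]$. In the notation of the proof of Theorem \ref{T:obs}, it follows that the horizontal form $F(r)=\dd\omega(r)+\omega(r_1)\omega(r_2)$ lies in $\cI_2$, that its class lies in $E_2$, and that this class corresponds to $\nu(y(r))$. Thus $o_2(s)(y(r))=F(r)$.

iii.) Let $\cS$ be the kernel of the second map in \eqref{spencer}. As $R/R_2\cong Q^2$, the above description of $\cY$ gives an isomorphism of $\Lambda$-modules $\cY/\Lambda\cY^2\cong\cS$. It sends $\dd y(r)$ to $-\varpi(r_1)\ot\varpi(r_2)\ot\varpi(r_3)$. Hence the homology of \eqref{spencer} is $\cY/(\Lambda\cY^2+\Lambda\,\dd\cY^2)$. By \eqref{On} this vanishes if and only if $\cO^n=0$ for all $n\geq3$, and its part of degree three is $\cO^3$. By maximality $\Lambda=\Bbbk\langle\Lambda^1\rangle/(Q^2)$, so $\cS^3=(\Lambda^1\ot Q^2)\cap(Q^2\ot\Lambda^1)$.

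iv.) The minimal resolution of $\Bbbk$ over this quadratic algebra begins with $\Lambda\ot Q^2\to\Lambda\ot\Lambda^1\to\Lambda$, so $\Tor_3^\Lambda(\Bbbk,\Bbbk)\cong\cS/\Lambda^+\cS$. In degrees $n\geq3$ this is $\cY^n/\Lambda^1\cY^{n-1}$, which surjects onto $\cO^n$. If $\cO^n=0$ for $n>n_0$, then $\cY$ is generated as a $\Lambda$-module by $\cY^{\leq n_0}$ and $\dd\cY^{\leq n_0}$, and so $\Tor_3^\Lambda(\Bbbk,\Bbbk)$ vanishes in degrees above $n_0+1$.
\end{proof}

Let now $\Omega$ be any Hopf calculus and $P$ a total calculus. The argument for i.) does not use maximality. It shows that $f_P([r])=\omega_\nabla(r)$, $r\in R$, for a unique equivalence class of $R$-derivations $\nabla$, which we call the \textit{class of $P$}. In $P$ the form $\omega_\nabla$ vanishes on $R$, so it factors through $\varpi$. By \eqref{e3}, $\nabla$ is admissible.

\begin{theorem}\label{T:two}
For a Hopf calculus $\Omega$ the following are equivalent.
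\begin{enumerate}
\item[i.)] For every principal $H$-comodule algebra and every horizontal datum on it, taking the class is a bijection from the isomorphism classes of total calculi onto the equivalence classes of admissible covariant derivatives.
\item[ii.)] $\Omega$ is maximal and the complex \eqref{spencer} is exact.
\end{enumerate}
\end{theorem}

\begin{proof}
That ii.) implies i.) follows from Theorem \ref{T:obs} and Proposition \ref{P:max}. If $\Omega$ is maximal and \eqref{spencer} is not exact, then $\cO^n\neq0$ for some $n\geq3$, and Theorem \ref{T:sharp} provides an admissible covariant derivative which is not in the class of any total calculus.

Suppose that $\Omega$ is not maximal, and let $J_0\subsetneq J$ be the differential ideal generated by $[R]$. Then $J\neq J_0+JT^+$, since otherwise $J=J_0$ by induction on the degree. So the $K$-module $M:=\cZ/K\cZ^1$ is non-zero. Apply Lemmas \ref{L:embed} and \ref{L:sg} to the zero map and to the projection $\cZ\to M$. The two reductions obtained agree on $N^1=[R]$. They are distinct, because $N^+$ generates $\cZ$ by Lemma \ref{L:free}. By Theorem \ref{T:red} we get two non-isomorphic total calculi with the same class.
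\end{proof}

\begin{corollary}\label{C:dR}
Let $\Bbbk$ have characteristic zero, let $H$ be the coordinate algebra of an affine algebraic group, and let $\Omega$ be its de Rham complex. For every horizontal datum, total calculi correspond bijectively to the equivalence classes of covariant derivatives with $\partial_r=0$ for $r\in(H^+)^2$ and $F((H^+)^3)=0$.
\end{corollary}

\begin{proof}
Here $R=(H^+)^2$ and $\Lambda^1=\mathfrak g^*$, where $\mathfrak g$ is the Lie algebra. The value of $\varpi(r_1)\ot\dots\ot\varpi(r_n)$ on $\xi_1\ot\dots\ot\xi_n$ is the derivative $\xi_1\cdots\xi_nr$ at the identity. Since the group is smooth, $R_2=(H^+)^3$, and $Q^2$, $Q^3$ are the spaces of symmetric tensors. So $\Lambda=\bigwedge\mathfrak g^*$ equals $\Bbbk\langle\Lambda^1\rangle/(Q^2)$, i.e., $\Omega$ is maximal, and \eqref{spencer} is a part of the exact Koszul complex of $\Lambda$.
\end{proof}

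\section{Construction for crossed product algebras}\label{S:ex}

We express the above in terms of the measure and the $2$-cocycle, and then examine particular calculi on $H$.

\medskip\noindent\textbf{The equations for a crossed product.}
Let $A=B\#_\sigma H$. The map $j$ cleaves every horizontal datum on $A$. So a horizontal datum is the same as a DC $\Omega^\bullet(B)$ together with an extension of the measure which makes it a graded $\sigma$-twisted left $H$-module algebra, and then $\hh=\Omega^\bullet(B)\#_\sigma H$. No relation with $\dd_B$ is imposed on the measure or on $\sigma$. For a linear map $\beta\colon H\to\Omega^1(B)$ with $\beta(1)=0$, and for $h,g\in H$, $c\in\Omega^\bullet(B)$, put
\begin{align*}
\Theta_1(h,c)&:=\dd_B(h\cdot c)-h\cdot\dd_Bc-\beta(h_1)(h_2\cdot c)+(-1)^{|c|}(h_1\cdot c)\beta(h_2),\\
\Theta_2(h,g)&:=\dd_B\sigma(h\ot g)+\sigma(h_1\ot g_1)\beta(h_2g_2)-\beta(h_1)\sigma(h_2\ot g)-(h_1\cdot\beta(g_1))\sigma(h_2\ot g_2),\\
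\Theta_3(h)&:=\dd_B\beta(h)-\beta(h_1)\beta(h_2).
\end{align*}

\begin{theorem}\label{T:cross}
Let $\Omega$ be maximal and assume that \eqref{spencer} is exact. Then the total calculi on $B\#_\sigma H$ with horizontal datum $\Omega^\bullet(B)\#_\sigma H$ are exactly those given by the solutions $\beta$ of
\begin{align}
j^{-1}(r_1)\,\Theta_1(r_2,c)\,j(r_3)=0,\qquad j^{-1}(r_1)\,\Theta_2(r_2,g_1)\,j(r_3g_2)&=0&&(r\in R,\ c\in\Omega^\bullet(B),\ g\in H),\label{cp1}\\
j^{-1}(r_1)\,\Theta_3(r_2)\,j(r_3)&=0&&(r\in R_2).\label{cp2}
\end{align}
The calculus given by $\beta$ has underlying graded vector space $\Omega^\bullet(B)\ot\Omega^\bullet(H)$, and
\begin{equation}\label{dbeta}
\dd(b\ot h)=\dd_Bb\ot h+b\,\beta(h_1)\ot h_2+b\ot\dd h .
\end{equation}
Two solutions give isomorphic calculi if and only if $j^{-1}(r_1)(\beta-\beta')(r_2)j(r_3)=0$ for all $r\in R$.
\end{theorem}

\begin{proof}
A covariant derivative is determined by the colinear map $\nabla\circ j\colon H\to\Omega^1(B)\ot H$. So covariant derivatives correspond to the maps $\beta$ through $\nabla(c\,j(h))=(\dd_Bc)j(h)+(-1)^{|c|}c\,\beta(h_1)j(h_2)$. Taking $a=j(h)$ in \eqref{defs} and using \eqref{cross}, we find
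$$
j(h_1)\partial_{h_2}c=\Theta_1(h_1,c)j(h_2),\quad
j(h_1)\partial_{h_2}j(g)=\Theta_2(h_1,g_1)j(h_2g_2),\quad
j(h_1)F(h_2)=-\Theta_3(h_1)j(h_2).
$$
The elements $\varphi$ with $\partial_r\varphi=0$ for all $r\in R$ form a subalgebra of $\hh$, by \eqref{e2} in $\cU$ and because $R$ is a right ideal. Hence \eqref{cp1} and \eqref{cp2} say that $\nabla$ is admissible, and the condition on $\beta-\beta'$ expresses equivalence. We conclude by Theorem \ref{T:two}. The underlying space is identified by sending $c\ot h\lambda$ to $c\,j(h)\,\omega(\iota\lambda)$, and \eqref{dbeta} is \eqref{e1}.
\end{proof}

\begin{remark}
i.) The hypotheses of \cite{SW} say that $\Theta_1=\Theta_2=\Theta_3=0$ for $\beta=0$. Then $\partial=0$ and $F=0$. By \eqref{e2}--\eqref{e4}, $\omega|_N$ is a reduction for \emph{every} Hopf calculus $\Omega$. The corresponding total calculus is $\cU/\hh\,\omega(J)=\hh\#\Lambda$. Under the identification $c\ot h\lambda\leftrightarrow c\,j(h)\lambda$, this is the crossed product calculus of \cite[Theorem 3.16]{SW}.

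ii.) If one only asks for $1$-forms, one may take $\Omega$ maximal and $\Omega^{n}(B)=0$ for $n\geq2$. All obstructions then vanish. So, for any bicovariant first order calculus on $H$, a solution of \eqref{cp1} with $c\in B$ yields a quantum principal bundle on $(\Omega^1(B)\ot H)\oplus(B\ot\Omega^1(H))$. This does not contradict the necessity of $\dd_B\circ\sigma=0$ in \cite[Proposition 3.8]{SW}, where the formulas are fixed in advance. Here the differential contains $\beta$, and the right action contains the term $\partial$ of \eqref{e2}.
\end{remark}

\begin{example}
Let $\Bbbk$ have characteristic zero, and let $H=\Bbbk[\mathbb Z^m]$, with basis $t^a$, carry its de Rham calculus. Let $\Omega^\bullet(B)$ be a graded commutative DC with trivial measure, and let $\sigma\colon\mathbb Z^m\times\mathbb Z^m\to B^\times$ be bimultiplicative. Then $\eta(a,b):=\sigma(a,b)^{-1}\dd_B\sigma(a,b)$ is biadditive. Writing $\beta(a)$ for $\beta(t^a)$, we have $\Theta_1=0$, $\Theta_3=\dd_B\circ\beta$ and
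$$
\partial_{t^a}j(t^b)=\big(\eta(a,b)+\beta(a+b)-\beta(a)-\beta(b)\big)j(t^b).
$$
The linear extension of a function on $\mathbb Z^m$ vanishes on $(H^+)^{n+1}$ if and only if the function is a polynomial of degree at most $n$. So \eqref{cp1} says that $\beta$ has degree at most two, and \eqref{cp2} follows from this. Two solutions are equivalent when their difference is linear. By Corollary \ref{C:dR}, total calculi exist for every such $\sigma$, and they are classified by the quadratic forms $\mathbb Z^m\to\Omega^1(B)$.

The choice $m=2$, $B=\Bbbk[z,z^{-1}]$ with its de Rham calculus, and $\sigma(a,b)=z^{a_1b_2}$ gives the group algebra of the discrete Heisenberg group. Here $\eta$ is not symmetric, so $\partial\neq0$ for every $\beta$, and none of these calculi has a regular connection. The ratio $\sigma(a,b)/\sigma(b,a)$ does not depend on the cleaving map, so the condition $\dd_B\circ\sigma=0$ would force $\dd_Bz=0$.
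\end{example}

\noindent\textbf{Obstructions of higher degree.}
By Theorem \ref{T:sharp}, each non-zero space $\cO^n$ found below gives an obstruction on some smash product.

\begin{example}
Let $H=\Bbbk[t,t^{-1}]$, let $q\neq0,1$, and let $\Omega$ be the maximal calculus with $R=(t-1)(t-q)H$. With $e:=\varpi(t)$ we have $\varpi(t^a)=\frac{q^a-1}{q-1}e$. It follows that $R_2$ consists of the Laurent polynomials vanishing at $1,q,q^2$, and that $r\in R_2$ has non-zero image in $Q^3$ if and only if $r(q^3)\neq0$. For $q=-1$ we get $Q^2=0$, and \eqref{spencer} is exact. Otherwise $\Lambda=\Bbbk[e]/(e^2)$ is Koszul and $\cO^3=\Bbbk e^{\ot3}/Q^3$, which is non-zero exactly when $q^3=1$. Thus admissible covariant derivatives classify total calculi on all bundles if and only if $q$ is not a primitive cube root of unity. In the exceptional case there is exactly one further obstruction, a $3$-form.
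\end{example}

Finally, the degree of the obstructions cannot be bounded, even for a fixed calculus of finite dimension. The algebra $\Lambda'$ in the next proof is a Hopf algebra analogue of Stallings' group \cite{St}, of the kind considered by Lemaire \cite{Le}.

\begin{proposition}
Let $\Bbbk$ have characteristic zero and $H=\Bbbk[x_1,\dots,x_5]$ with primitive generators. Let $\Omega$ be the maximal calculus whose ideal $R$ is spanned by $(H^+)^3$ and
$$
x_1x_3,\quad x_1x_4,\quad x_2x_3,\quad x_2x_4,\quad(x_1-x_3)x_5,\quad x_2x_5,\quad x_4x_5 .
$$
Then $\dim\Lambda^1=13$, and $\cO^n\neq0$ for infinitely many $n$.
\end{proposition}

\begin{proof}
The dimension is $5+15-7$. The polynomial degree defines a weight grading on $\Lambda^1$ and $Q^2$. The forms $e_k:=\varpi(x_k)$ span the weight one part of $\Lambda^1$, and the remaining part has weight two. The weight two part of $Q^2$ consists of the polarizations of the seven quadrics. Its parts of higher weight lie in the ideal generated by the $1$-forms of weight two. So $\Lambda$ has as an algebra retract the algebra $\Lambda'$ generated by $e_1,\dots,e_5$, subject to the relations that $e_1,e_2$ anticommute with $e_3,e_4$ and that $e_5$ anticommutes with $e_1-e_3,e_2,e_4$. By Proposition \ref{P:max} iv.) it suffices to show that $\Tor_3^{\Lambda'}(\Bbbk,\Bbbk)$ is non-zero in infinitely many degrees.

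The graded Hopf algebra $\mathcal A:=\Bbbk\langle e_1,e_2\rangle\ot\Bbbk\langle e_3,e_4\rangle$, with primitive generators, has global dimension two. Let $L$ be the $\mathcal A$-module with one generator $m_0$, of degree one, and the relations that $e_1-e_3$, $e_2$ and $e_4$ annihilate $m_0$. Comparing presentations gives $\Lambda'=\Bbbk\langle L\rangle\#\mathcal A$, with $e_5=m_0$. The elements $m_k:=e_1^km_0=\pm e_3^km_0$ satisfy
$$
e_1m_k=m_{k+1},\qquad e_3m_k=(-1)^km_{k+1},\qquad e_2m_k=e_4m_k=0 .
$$
Conversely, these formulas define an $\mathcal A$-module, so the $m_k$ form a basis of $L$. The reciprocal of the Hilbert series of $\Lambda'$ is therefore
$$
\Big(1-\frac{u}{1-u}\Big)(1-2u)^2=1-5u+7u^2-u^3-u^4-u^5-\cdots .
$$
The exact sequence $0\to\Lambda'\ot_{\mathcal A}L\to\Lambda'\ot_{\mathcal A}\Bbbk\to\Bbbk\to0$ shows that $\Tor_k^{\Lambda'}(\Bbbk,\Bbbk)=0$ for $k>3$. The series above is the graded Euler characteristic of $\Tor^{\Lambda'}(\Bbbk,\Bbbk)$, and $\Tor_k^{\Lambda'}(\Bbbk,\Bbbk)$ is concentrated in degree $k$ for $k\leq2$. Hence $\Tor_3^{\Lambda'}(\Bbbk,\Bbbk)$ is one-dimensional in every degree $n\geq3$.
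\end{proof}

\end{document}
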